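\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Rw}{\mathrm{R}(\omega)}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nH}{\nabla_{\mathbb{H}}}
\newcommand{\riesz}{\mathrm{Tr}\,(\A(\Omega)-\lambda)_{-}}

\begin{document}

\title[A two-term bound for the Heisenberg Laplacian]{A short proof of a two-term bound for the Heisenberg Laplacian on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the improved Berezin inequality of Kova\v r\'{\i}k, Ruszkowski and Weidl for the Dirichlet Heisenberg Laplacian on a cylinder. The argument yields a stronger bound, whose remainder has the optimal order $\lambda^{5/2}$.
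\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega$ be a bounded open subset of $\R^3$ and put
$$
\nH := (X_1,X_2), \qquad X_1:=\partial_{x_1}+\frac{x_2}{2}\,\partial_{x_3}, \quad X_2:=\partial_{x_2}-\frac{x_1}{2}\,\partial_{x_3}.
$$
The Dirichlet Heisenberg Laplacian $\A(\Omega)=-X_1^2-X_2^2$ is generated by the form $\int_\Omega|\nH u|^2\df x$, whose domain $\mathcal{Q}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in the form norm. Its spectrum consists of eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ tending to infinity, see \cite{HL,KRW1}. Hansson and Laptev \cite{HL} showed that
\begin{equation}\label{hl}
\riesz=\sum_{j}(\lambda-\lambda_j)_+\ \leq\ \frac{|\Omega|}{96}\,\lambda^3, \qquad \lambda\geq 0,
\end{equation}
and that the ratio of the two sides tends to one as $\lambda\to\infty$.

Kova\v r\'{\i}k, Ruszkowski and Weidl \cite{KRW1} improved \eqref{hl} by a negative term of order $\lambda^2$. For cylinders $\Omega=\omega\times(a,b)$ they obtained in \cite{KRW2} the order $\lambda^{(2c+5)/(c+2)}$, where $c\geq2$ is the Hardy constant of $\omega$. This exponent is at most $9/4$. Their proof, the only one known to us, follows the scheme of \cite{KW}. Its core is an adaptation of Davies' boundary decay estimate \cite{D}, which uses a weighted integration by parts, fractional powers of $\A(\Omega)$ and the Heinz inequality. The width of a boundary layer is then optimized.

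In this paper we show that these steps can be dispensed with. Our Theorem \ref{main} has a remainder of order $\lambda^{5/2}$ for every $c$, and it implies the main theorem of \cite{KRW2}, with the same constant, for all $\lambda\geq0$; see Corollary \ref{cor-krw}. For a convex cross-section with in-radius $\Rw$ it reads
\begin{equation}\label{convex}
\riesz\ \leq\ \max\left\{0,\ \frac{|\Omega|}{96}\,\lambda^3-\frac{|\Omega|}{1344\,\Rw}\,\lambda^{5/2}\right\}.
\end{equation}

The proof works with a single scalar function $g$ on $\omega$, the normalized square root of the density of the eigenfunctions below $\lambda$. Two applications of the triangle inequality show that \eqref{hl} improves wherever $g<1$, and also wherever $|\nabla g|>\frac32\sqrt\lambda$. Since $g$ vanishes on $\partial\omega$, it cannot avoid both, and the planar Hardy inequality makes this quantitative.

This use of the triangle inequality at each energy level goes back to Rumin \cite{R}; it was adapted to a filled Fermi sea by Frank, Lewin, Lieb and Seiringer \cite{FLLS}. We apply it to the density and to its gradient, and so exploit both of the terms which are discarded in Berezin's argument, whereas \cite{KRW2} keeps only one. An abstract formula for these two terms is given by Frank, Larson and Pfeiffer \cite{FLP}. The way in which we combine them is modelled on the Modica--Mortola trick \cite{MM}.

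\section{\bf Notation and main results}

We work under the hypothesis of \cite{KRW2}.

\begin{assumption}\label{ass}
We have $\Omega=\omega\times(a,b)$ with $-\infty<a<b<\infty$, where $\omega\subset\R^2$ is a bounded, simply connected Lipschitz domain.
\end{assumption}

Points of $\R^3$ are written as $x=(x',x_3)$, and $\nabla$ is the gradient in $x'$. We set
$$
\delta(x'):=\mathrm{dist}(x',\partial\omega),\qquad \Rw:=\sup_{\omega}\delta,\qquad \omega^\beta:=\{x'\in\omega\ |\ \delta(x')<\beta\},
$$
and
\begin{equation}\label{def-l}
l(\omega):=(b-a)\inf_{0<\beta\leq\Rw}\frac{|\omega^\beta|}{\beta}\ \leq\ \frac{|\Omega|}{\Rw}\,.
\end{equation}

\subsubsection*{\bf Hardy inequality}
By $c=c(\omega)$ we denote the smallest positive constant such that
\begin{equation}\label{hardy}
\int_\omega\frac{|f|^2}{\delta^2}\df x'\ \leq\ c^2\int_\omega|\nabla f|^2\df x'
\end{equation}
for all $f\in C_0^\infty(\omega)$, and hence for all $f\in H^1_0(\omega)$.

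\begin{remark}
For simply connected planar domains $c\leq4$, see \cite{An}. If the boundary has a tangent at some point, as a Lipschitz boundary does, then $c\geq2$, see \cite{MMP}. The proof of the next theorem uses only that $c$ is finite.
\end{remark}

\begin{thm}\label{main}
Under Assumption \ref{ass} we have, for all $\lambda\geq0$,
\begin{equation}\label{main-eq}
\riesz\ \leq\ \max\left\{0,\ \frac{|\Omega|}{96}\,\lambda^3-\frac{l(\omega)}{672\,c}\,\lambda^{5/2}\right\}.
\end{equation}
Moreover, the left hand side vanishes if $c\,\Rw\sqrt\lambda\leq1$.
\end{thm}

\begin{remark}
The exponent $5/2$ cannot be increased for any $\Omega$ satisfying Assumption \ref{ass}, see Remark \ref{rem-opt}.
\end{remark}

\begin{remark}
For the Euclidean Dirichlet Laplacian, explicit remainders of the correct order were found in \cite{GLW} for Riesz means of order at least $3/2$. For sums of eigenvalues of planar domains an almost optimal order was reached in \cite{KVW}.
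\end{remark}

Our first corollary is the main theorem of \cite{KRW2}.

\begin{corollary}\label{cor-krw}
Under Assumption \ref{ass} we have, for all $\lambda\geq0$,
\begin{multline}\label{krw}
\riesz\\ \leq\max\left\{0,\ \frac{|\Omega|}{96}\,\lambda^{3}
-\lambda^{\frac{2c+5}{c+2}}\,\frac{1+\frac2c}{96}\; l(\omega)^{\frac{2c+2}{c+2}}\,|\Omega|^{-\frac{c}{c+2}}\,(4c+4)^{-\frac{2c+2}{c+2}}\right\}.
\end{multline}
\end{corollary}

\begin{proof}
We may assume that $c\,\Rw\sqrt\lambda>1$. Then $z:=l(\omega)/(c\,|\Omega|\sqrt\lambda)\leq1$ by \eqref{def-l}. Divided by $|\Omega|\lambda^3/96$, the term subtracted in \eqref{main-eq} equals $z/7$, while the one subtracted in \eqref{krw} equals
$$
\frac{c+2}{c}\left(\frac{cz}{4c+4}\right)^{\frac{2c+2}{c+2}}\ \leq\ z\left(\frac{c\,(c+2)^2}{(4c+4)^3}\right)^{1/2}\ \leq\ \frac{z}{\sqrt{54}}\ \leq\ \frac z7\,.
$$
Here we used first that $\frac{2c+2}{c+2}\geq\frac32$ for $c\geq2$, and then the arithmetic-geometric mean inequality $2c\,(c+2)^2\leq(4c+4)^3/27$.
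\end{proof}

\begin{corollary}
If $\omega$ is bounded and convex, then \eqref{convex} holds for all $\lambda\geq0$.
\end{corollary}

\begin{proof}
In this case $c=2$ by \cite{MMP}, and $l(\omega)=|\Omega|/\Rw$ by \cite{KW}.
\end{proof}

\section{\bf Preliminaries}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to scalar or vector valued $L^2(\R^3)$, the scalar product being linear in the second entry. Functions on $\Omega$ are extended by zero.

\subsection{\bf The free spectral projections}
Let $P_E$ be the spectral projection of $\A(\R^3)$ for the interval $[0,E]$. The following formulas are known, see e.g.~\cite{FL}. We include the computation.

\begin{lemma}\label{lem-free}
The integral kernel $p_E$ of $P_E$ satisfies, for every $x\in\R^3$,
\begin{equation}\label{free}
\int_{\R^3}|p_E(x,y)|^2\df y=\frac{E^2}{32},\qquad \int_{\R^3}|\nH\, p_E(x,y)|^2\df y=\frac{E^3}{48},
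\end{equation}
where $\nH$ acts on $x$.
\end{lemma}

\begin{proof}
The Fourier transform in $x_3$ turns $\nH$ into $D_\xi:=\nabla-\iii\xi\mathbf{A}(x')$, where $\mathbf{A}(x'):=\frac12(-x_2,x_1)$, and $\A(\R^3)$ into the Landau Hamiltonian $-D_\xi^2$. Recall that the spectrum of the latter consists of the levels $(2k-1)|\xi|$, $k\geq1$, and that the projection onto the $k$th level has the kernel $\e^{\iii\xi\mathbf{A}(y')\cdot x'}\psi_{k,\xi}(x'-y')$. Here $\psi_{k,\xi}$ is an eigenfunction for that level with $\int_{\R^2}|\psi_{k,\xi}|^2\df x'=|\xi|/2\pi$. Hence
$$
p_E(x,y)=\frac1{2\pi}\int_\R \e^{\iii\xi(x_3-y_3+\mathbf{A}(y')\cdot x')}\sum_{k:\,(2k-1)|\xi|\leq E}\psi_{k,\xi}(x'-y')\df\xi,
$$
and $\nH\, p_E$ is given by the same formula with $D_\xi\psi_{k,\xi}$ in place of $\psi_{k,\xi}$. By Plancherel's theorem in $y_3$ and the orthogonality of different levels, the two integrals in \eqref{free} are the cases $m=0$ and $m=1$ of
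$$
\frac{1}{4\pi^2}\sum_{k=1}^\infty\int_{(2k-1)|\xi|\leq E}\big((2k-1)|\xi|\big)^m|\xi|\df\xi
=\frac{E^{m+2}}{2\pi^2(m+2)}\sum_{k=1}^\infty\frac1{(2k-1)^2}\,.
$$
The last sum equals $\pi^2/8$.
\end{proof}

\subsection{\bf Averaging along the axis}
For a function $F$ on $\Omega$ with values in a Hilbert space let
$$
[F](x'):=\left(\frac1{b-a}\int_a^b|F(x',x_3)|^2\df x_3\right)^{1/2},\qquad x'\in\omega.
$$
This mean obeys the triangle inequality, and $\int_\Omega|F|^2\df x=(b-a)\int_\omega[F]^2\df x'$. The next lemma is a version of the Hoffmann-Ostenhof inequality \cite{HO}.

\begin{lemma}\label{lem-mean}
If $v=(v_1,\dots,v_N)$ with $v_j\in\mathcal{Q}(\Omega)$, then $[v]\in H_0^1(\omega)$ and $|\nabla[v]|\leq[\nH v]$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose first that $v_j\in C_0^\infty(\Omega)$. Then $[v]$ is Lipschitz with compact support in $\omega$. Since $\int_a^b\partial_{x_3}|v|^2\df x_3=0$, we have
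$$
[v]\,\nabla[v]=\frac{1}{2(b-a)}\int_a^b\nH|v|^2\df x_3=\frac1{b-a}\,\mathrm{Re}\int_a^b\sum_j\overline{v_j}\;\nH v_j\df x_3 .
$$
The Cauchy--Schwarz inequality gives the claim where $[v]>0$, and $\nabla[v]=0$ almost everywhere on $\{[v]=0\}$.

In general, approximate $v$ in the form norm by such functions $v^{(n)}$. Then $[v^{(n)}]\to[v]$ and $[\nH v^{(n)}]\to[\nH v]$ in $L^2(\omega)$. Thus $[v^{(n)}]$ is bounded in $H^1_0(\omega)$ and converges weakly there to $[v]$. By weak lower semicontinuity, $\int_S|\nabla[v]|^2\df x'\leq\int_S[\nH v]^2\df x'$ for every measurable $S\subset\omega$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

There is nothing to prove if $\lambda\leq\lambda_1$. Otherwise let $v=(v_1,\dots,v_N)$ consist of orthonormal eigenfunctions for all the eigenvalues $\lambda_j<\lambda$. Operators act on $v$ componentwise. We put
$$
w:=v-P_{3\lambda/2}\,v,\qquad g:=\frac{\sqrt{32}}{\lambda}\,[v],\qquad r:=\frac{\sqrt{32}}{\lambda^{3/2}}\,[\nH w].
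$$
Inequality \eqref{hardy} for $f=[v]$ and Lemma \ref{lem-mean} give $N/\Rw^{2}\leq c^2\|\nH v\|^2<c^2\lambda N$. Hence
\begin{equation}\label{threshold}
c\,\Rw\sqrt\lambda>1,
\end{equation}
which proves the last assertion of the theorem.

\subsection{The sharp leading term}
For every $s\geq0$,
$$
\lambda-s\ \leq\ \int_0^\lambda\mathbf{1}_{\{s\leq E\}}\df E-\frac s3\,\mathbf{1}_{\{s>3\lambda/2\}} .
$$
The functions $v_j$ lie in the form domain of $\A(\R^3)$, so the spectral theorem for this operator yields
\begin{equation}\label{split}
\riesz=\lambda\|v\|^2-\|\nH v\|^2\ \leq\ \int_0^\lambda\|P_Ev\|^2\df E-\frac13\,\|\nH w\|^2 .
\end{equation}
Fix $E$. For $x\in\Omega$ consider the two elements
$$
F(x):=\overline{p_E(x,\cdot)},\qquad G(x):=P_E\sum_{j=1}^N\overline{v_j(x)}\,v_j
$$
of $L^2(\R^3)$. We have $\|F(x)\|=E/\sqrt{32}$ by Lemma \ref{lem-free}, and $\|G(x)\|\leq|v(x)|$ by orthonormality. The triangle inequality therefore gives
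$$
[F-G]\ \geq\ \frac{(E-\lambda g)_+}{\sqrt{32}}\,.
$$
Both $\|G(x)\|^2$ and $\langle F(x),G(x)\rangle=\sum_j\overline{v_j(x)}\,(P_Ev_j)(x)$ have the integral $\|P_Ev\|^2$ over $\Omega$. Consequently
$$
\frac{|\Omega|E^2}{32}-\|P_Ev\|^2=\int_\Omega\|F(x)-G(x)\|^2\df x\ \geq\ \frac{b-a}{32}\int_\omega(E-\lambda g)_+^2\df x'.
$$
We integrate this over $0<E<\lambda$ and insert the result in \eqref{split}. Since $\|\nH w\|^2\geq\frac{b-a}{32}\,\lambda^3\int_\omega r^2\df x'$, we obtain
\begin{equation}\label{deficit}
\riesz\ \leq\ \frac{\lambda^3}{96}\Big(|\Omega|-(b-a)\,\mathcal{D}\Big),\qquad \mathcal{D}:=\int_\omega\big((1-g)_+^3+r^2\big)\df x'.
\end{equation}

\subsection{The lower order term}
It remains to show that $(b-a)\,\mathcal{D}\geq l(\omega)/(7c\sqrt\lambda)$. Bessel's inequality and Lemma \ref{lem-free} give the pointwise bound
$$
|\nH P_{3\lambda/2}\,v|^2\ \leq\ \frac{(3\lambda/2)^3}{48}=\frac94\cdot\frac{\lambda^3}{32}\,.
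$$
By Lemma \ref{lem-mean} and the triangle inequality for $v=P_{3\lambda/2}\,v+w$, it follows that
\begin{equation}\label{slope}
|\nabla g|\ \leq\ \frac{\sqrt{32}}{\lambda}\,[\nH v]\ \leq\ \sqrt\lambda\,\Big(\frac32+r\Big).
\end{equation}

Now let $h:=(1-g)_+^{5/2}$; the power is chosen so that the chain rule reproduces the integrand of $\mathcal{D}$. Indeed, $h^2\leq(1-g)_+^3$, and by \eqref{slope} and $(\frac32+r)^2\leq\frac{13}4(1+r^2)$,
$$
|\nabla h|^2\ \leq\ \frac{25}{4}\cdot\frac{13}4\,\lambda\,(1-g)_+^3\,(1+r^2)\ \leq\ 21\lambda\,\big((1-g)_+^3+r^2\big).
$$
As $0\leq g\in H_0^1(\omega)$, we also have $1-h\in H^1_0(\omega)$. We apply \eqref{hardy} to this function and use that $h^2+(1-h)^2/t\geq1/(1+t)$ for $t>0$. This gives
$$
2\mathcal{D}\ \geq\ \int_\omega\Big(h^2+\frac{|\nabla h|^2}{21\lambda}\Big)\df x'\ \geq\ \int_\omega\Big(h^2+\frac{(1-h)^2}{21c^2\lambda\,\delta^2}\Big)\df x'\ \geq\ \int_\omega\phi(\delta)\df x',
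$$
where $\phi(\beta):=(1+21c^2\lambda\beta^2)^{-1}$.

Finally, $(b-a)|\omega^\beta|\geq l(\omega)\min\{\beta,\Rw\}$ for all $\beta>0$ by \eqref{def-l}. The layer cake formula and \eqref{threshold} thus yield
\begin{align*}
2(b-a)\,\mathcal{D}\ &\geq\ (b-a)\int_0^\infty|\phi'(\beta)|\,|\omega^\beta|\df\beta\ \geq\ l(\omega)\int_0^{\Rw}\phi(\beta)\df\beta\\
&\geq\ \frac{l(\omega)}{c\sqrt\lambda}\cdot\frac{\arctan\sqrt{21}}{\sqrt{21}}\ \geq\ \frac{2\,l(\omega)}{7c\sqrt\lambda}\,,
\end{align*}
because $\arctan\sqrt{21}\geq\frac\pi2-\frac1{\sqrt{21}}>\frac43$ and $\sqrt{21}<\frac{14}3$. Together with \eqref{deficit} this proves Theorem \ref{main}. \qed

\begin{remark}\label{rem-opt}
A standard trial function argument, which is not needed for the results above, shows that the order $\lambda^{5/2}$ is optimal. Let $\chi\in C_0^\infty(\Omega)$ with $0\leq\chi\leq1$, and put $u_y:=\chi\,p_\lambda(\cdot,y)\in\mathcal{Q}(\Omega)$. The spectral theorem for $\A(\Omega)$ gives
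$$
\sum_{j=1}^N(\lambda-\lambda_j)\,|\langle v_j,u_y\rangle|^2\ \geq\ \lambda\|u_y\|^2-\|\nH u_y\|^2 .
$$
We integrate over $y\in\R^3$. On the left, $\int|\langle v_j,u_y\rangle|^2\df y=\|P_\lambda(\chi v_j)\|^2\leq1$. On the right we use \eqref{free}; the mixed term vanishes because $\int|p_\lambda(x,y)|^2\df y$ does not depend on $x$. Hence
$$
\riesz\ \geq\ \frac{\lambda^3}{96}\int_\Omega\chi^2\df x-\frac{\lambda^2}{32}\int_\Omega|\nH\chi|^2\df x .
$$
Since $\Omega$ is bounded and Lipschitz, for large $\lambda$ we can choose $\chi=1$ outside a boundary layer of volume $O(\lambda^{-1/2})$, with $|\nH\chi|=O(\lambda^{1/2})$. So the two sides of \eqref{hl} differ by $O(\lambda^{5/2})$ as $\lambda\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$. \emph{J. London Math. Soc. (2)} \textbf{34} (1986), 274--290.

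\bibitem{D} E.~B.~Davies, Sharp boundary estimates for elliptic operators. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{129} (2000), 165--178.

\bibitem{FL} J.~Fan and A.~Laptev, Szeg\"o limit theorem and Heisenberg Laplacian. Preprint (2026), arXiv:2607.22431.

\bibitem{FLP} R.~L.~Frank, S.~Larson and P.~Pfeiffer, Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian. arXiv:2502.02388 (2025).

\bibitem{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb and R.~Seiringer, Energy cost to make a hole in the Fermi sea. \emph{Phys. Rev. Lett.} \textbf{106} (2011), 150402.

\bibitem{GLW} L.~Geisinger, A.~Laptev and T.~Weidl, Geometrical versions of improved Berezin--Li--Yau inequalities. \emph{J. Spectr. Theory} \textbf{1} (2011), 87--109.

\bibitem{HL} A.~M.~Hansson and A.~Laptev, Sharp spectral inequalities for the Heisenberg Laplacian. In \emph{Groups and Analysis}, London Math. Soc. Lecture Note Ser. 354, Cambridge Univ. Press, 2008, 100--115.

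\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. \emph{Phys. Rev. A} \textbf{16} (1977), 1782--1785.

\bibitem{KRW1} H.~Kova\v r\'{\i}k, B.~Ruszkowski and T.~Weidl, Melas-type bounds for the Heisenberg Laplacian on bounded domains. \emph{J. Spectr. Theory} \textbf{8} (2018), 413--434.

\bibitem{KRW2} H.~Kova\v r\'{\i}k, B.~Ruszkowski and T.~Weidl, Spectral estimates for the Heisenberg Laplacian on cylinders. In \emph{Functional Analysis and Operator Theory for Quantum Physics}, Eur. Math. Soc., 2017; arXiv:1601.00984.

\bibitem{KVW} H.~Kova\v r\'{\i}k, S.~Vugalter and T.~Weidl, Two-dimensional Berezin--Li--Yau inequalities with a correction term. \emph{Comm. Math. Phys.} \textbf{287} (2009), 959--981.

\bibitem{KW} H.~Kova\v r\'{\i}k and T.~Weidl, Improved Berezin--Li--Yau inequalities with magnetic field. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{145} (2015), 145--160.

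\bibitem{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, On the best constant for Hardy's inequality in $\R^n$. \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998), 3237--3255.

\bibitem{MM} L.~Modica and S.~Mortola, Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B (5)} \textbf{14} (1977), 285--299.

\bibitem{R} M.~Rumin, Balanced distribution-energy inequalities and related entropy bounds. \emph{Duke Math. J.} \textbf{160} (2011), 567--597.

\end{thebibliography}

\end{document}
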